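\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ro}{\varrho}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The pseudo-Daugavet property]{The pseudo-Daugavet property in
rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable rearrangement-invariant space on $[0,1]$, real or
complex. We give a necessary and sufficient condition on the norm for an
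estimate $\|I+T\|\ge1+c\|T\|$, $c>0$, to hold for all narrow operators on
all rich subspaces of $X$. The condition yields a positive answer to
E.~M.~Semenov's question on projections onto rich subspaces. It holds
whenever $2$ is outside the Boyd interval of $X$, and for an open dense set
of equivalent rearrangement-invariant norms on every $X$. We determine all
Orlicz spaces in which Semenov's question has a positive answer. The estimate
also holds in every nonatomic order continuous K\"othe space in which
$\ell_2$ is not finitely representable on disjoint vectors. Finally, if
$X\ne L_2$, then $\|I+T\|>1$ for every nonzero operator $T$ which is narrow
or does not factor the identity. We give applications to complemented
subspaces and to the numerical index.
\end{abstract}
\maketitle

\section{Introduction}

For a separable rearrangement-invariant (r.i.) space $X$ on $[0,1]$, let
$k_X$ be the infimum of the norms of projections from $X$ onto its proper
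rich subspaces. E.~M.~Semenov asked whether
\begin{equation}\label{S}
k_X>1
\end{equation}
as soon as the norm of $X$ is not that of $L_2$; see \cite{PR}. Rich
subspaces are those which almost contain a mean zero sign on each measurable
set, and narrow operators are those which almost annihilate such a sign.
Subspaces of finite codimension are rich and compact operators are narrow.
The theory of these notions is developed in \cite{PP,PRbook}.

The model case is $L_p$, $1\le p<\infty$, $p\ne2$. By a theorem of Benyamini
and Lin \cite{BL}, there is a strictly positive function $\varphi$ with
\begin{equation}\label{PD}
\|I+T\|\ge1+\varphi(\|T\|)
\end{equation}
for all compact $T\neq0$ on $L_p$. This is the \emph{pseudo-Daugavet
property}, which Oikhberg \cite{O} established for noncommutative $L_p$.
Popov \cite{P} proved \eqref{S} for $L_p$, and Plichko and Popov \cite{PP}
extended \eqref{PD} to narrow operators. Franchetti \cite{F} showed that
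$k_{L_p}=\|I-A\|$, where $Af=(\int f)\mathbf 1$, and Shargorodsky and Sharia
\cite{SS} generalized his estimate to narrow operators on $L_p$. Semenov
suggested that $k_X=\|I-A\|$ in every r.i.\ space \cite{PR}. The Daugavet
equation itself, that is $\varphi(t)=t$, singles out $L_1$ among real
separable r.i.\ spaces \cite{KMMW}.

Outside the scale $L_p$ the closest earlier results known to us are the
following two. The first is qualitative and builds on work of Kalton and
Randrianantoanina \cite{KR} on hyperplanes; see also \cite{FS}.

\begin{theorem}[Randrianantoanina \cite{R}]
In a real separable r.i.\ space $X\ne L_2$, no proper subspace of finite
codimension is the range of a contractive projection.
\end{theorem}

\begin{theorem}[Popov and Randrianantoanina \cite{PR}]
Inequality \eqref{S} holds in the Lorentz spaces $L_{w,p}$ with $p>2$.
\end{theorem}

Here we treat all separable r.i.\ spaces, and the problems \eqref{S} and
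\eqref{PD} together. We define a number $\eta_X\ge0$ which measures how far
the norm is from being invariant under certain Euclidean rotations, and prove
that
\begin{equation}\label{intro}
\|I+T\|\ge1+(\eta_X/7)^4\,\|T\|
\end{equation}
for every narrow operator on $X$ or on a rich subspace of $X$. Conversely, if
$\eta_X=0$, then subspaces of finite codimension admit hyperplane projections
of norm arbitrarily close to $1$. So the versions of \eqref{S} and \eqref{PD}
which are required to hold uniformly in all rich subspaces are equivalent to
each other and to $\eta_X>0$. We also give a formula for the best constant in
this version of \eqref{S}. These results form Theorem~\ref{main}.

Theorem~\ref{which} shows how widely the criterion applies. It holds if
$2\notin[p_X,q_X]$, where $p_X,q_X$ are the Boyd indices. Thus a purely
isomorphic assumption forces both isometric inequalities. On an arbitrary $X$
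it holds for an open dense set of r.i.\ norms. For Orlicz spaces it is
equivalent to \eqref{S} itself, and it fails exactly when $t^2$ is a limit of
dilations of the Orlicz function at infinity. In particular some hypothesis
beyond $X\ne L_2$ is needed for \eqref{S}. The strict inequality
$\|I+T\|>1$, however, holds for all narrow $T\ne0$ in every $X\ne L_2$. We
do not decide whether \eqref{S} alone implies $\eta_X>0$ outside the class of
Orlicz spaces.

The central estimate does not use rearrangement invariance, and it gives a
result for K\"othe spaces as well (Theorem~\ref{kothe}). Its starting point
is the idea, used in \cite{KR} for operators of rank one, of multiplying a
vector and its norming functional by the same sign. We turn this into a bound
for derivatives of the norm, which we then integrate along a rotation.

The last section removes narrowness: \eqref{intro} holds for every operator on
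$X$ which does not factor the identity. It follows that, if $\eta_X>0$ and the
Boyd indices are nontrivial, the kernel of every projection $P\ne I$ of norm
close to $1$ is isomorphic to $X$. It also follows that real r.i.\ spaces with
$\eta_X>0$ have positive numerical index, as was proved for $L_p$ by
Mart\'{\i}n, Mer\'{\i} and Popov \cite{MMP}.

\section{Preliminaries}

Scalars are real or complex, subspaces are closed, and operators are bounded.
The letter $I$ denotes the identity or the inclusion of a subspace. By a
\emph{K\"othe space} we mean a Banach space $X$ of functions on a nonatomic
probability space $(\Omega,\mu)$, with $L_\infty\subset X\subset L_1$, such
that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|\le\|g\|$. If $X$ is
order continuous, then simple functions are dense and $X^*$ consists of
integrable functions, acting by $\int fg\,d\mu$.

For r.i.\ spaces on $[0,1]$ we refer to \cite[Sections 2.a, 2.b]{LT} and
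\cite{BS}. We normalize by $\|\mathbf 1\|=1$, except when renorming; the
constants we study do not change if the norm is multiplied by a positive
number. By $X\neq L_2$ we mean that the norm is not the $L_2$-norm. A
separable r.i.\ space is order continuous, and
\[
\|f\|_1\le\|f\|\le\|f\|_\infty,\qquad \|\chi_B\|_X\|\chi_B\|_{X^*}=\mu(B).
\]
Conditional expectations are contractive on $X$ and $X^*$, and along an
increasing sequence of $\sigma$-algebras they converge strongly on $X$. We
write $f^*$ for the non-increasing rearrangement of $|f|$. The dilation
$D_\tau f(t)=f(t/\tau)$, with $f$ extended by zero, has norm at most
$\max(1,\tau)$. The Boyd indices $p_X\le q_X$ are the limits of
$\log\tau/\log\|D_\tau\|$ as $\tau\to\infty$ and $\tau\to0$, respectively.

Let $X(Q)$ be the same r.i.\ space on the square $Q=[0,1]^2$. We identify $X$
with the functions of the first variable and put
\[
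Ef(s)=\int_0^1f(s,t)\,dt,\qquad (v\otimes\phi)(s,t)=v(s)\phi(t).
\]

\begin{defn}
A continuous seminorm $\ro$ on an order continuous K\"othe space $X$ is
\emph{narrow} if for every measurable $B$ and $\gamma>0$ there is $r$ with
$r^2=\chi_B$, $\int r\,d\mu=0$ and $\ro(r)<\gamma$. A subspace $Z$ is
\emph{rich} if $\operatorname{dist}(\cdot,Z)$ is narrow. An operator
$T:Z\to X$ is \emph{narrow} if the seminorm
\[
\ro_T(h)=\inf_{z\in Z}\big(\|h-z\|+\|Tz\|\big)
\]
is narrow.
\end{defn}

For $Z=X$ this is the usual notion, because
$\ro_T(h)\le\|Th\|\le\max(1,\|T\|)\ro_T(h)$. Narrow operators on rich
subspaces of $L_1$ and $C[0,1]$ were studied in \cite{KP}. An operator with
rich kernel is narrow. So is a compact operator $T$ on a rich subspace $Z$.
Indeed, by repeated halving we find orthogonal mean zero signs $r_n$ on $B$
and $z_n\in Z$ with $\|r_n-z_n\|\to0$; then $z_n\to0$ weakly, so $Tz_n\to0$.
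The seminorm $\|Eh\|$ is narrow on $X(Q)$, as one sees by cutting each
vertical section of a set at its median.

If $T:Z\to X$ and $K=\|I+T\|$, then applying $I+T$ to $x+z$ and taking the
infimum over $z\in Z$ gives
\begin{equation}\label{basic}
\|x+Tx+h\|\le K\|x+h\|+(K+1)\ro_T(h)\qquad(x\in Z,\ h\in X).
\end{equation}
Taking $x=0$ shows that $K\ge1$ when $T$ is narrow.

In the next two lemmas, which are variants of \cite[Lemma 8.1]{PP}, $\ro$ is
a narrow seminorm on an order continuous K\"othe space $X$.

\begin{lem}\label{split}
Given $n$ and $\gamma>0$, every measurable set $B$ has a partition into $2^n$
sets $B_i$ of equal measure with $\ro(\chi_{B_i}-2^{-n}\chi_B)<\gamma$.
\end{lem}

\begin{proof}
Use induction on $n$. If $r$ is a mean zero sign on $B_i$ with
$\ro(r)<\gamma$, then the sets with indicators $(\chi_{B_i}\pm r)/2$ satisfy
the estimate for $n+1$.
\end{proof}

\begin{lem}\label{signs}
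Let $F\in X$, $\phi\in L_1$, $\|a\|_\infty\le1$ and $\gamma>0$. There is a
measurable function $\theta$ with $|\theta|=1$ such that
$\ro((\theta-a)F)<\gamma$ and $|\int(\theta-a)\phi\,d\mu|<\gamma$.
\end{lem}

\begin{proof}
Since $|\theta-a|\le2$ for every choice of $\theta$, we may assume that $F$
and $\phi$ are simple. By uniform approximation we may also assume that $a$
is simple and that each of its values is the mean of $2^n$ scalars of modulus
one. Partition $\Omega$ into finitely many sets on which $F,\phi,a$ are
constant. On such a set $B$, write $a=2^{-n}\sum\theta_i$ with
$|\theta_i|=1$, and put $\theta=\theta_i$ on the set $B_i$ of
Lemma~\ref{split}. Then
$(\theta-a)\chi_B=\sum\theta_i(\chi_{B_i}-2^{-n}\chi_B)$ has integral zero,
and its seminorm is as small as we wish.
\end{proof}

\section{Main results}

Let $X$ be a separable r.i.\ space. For $u\in X$ with $\|u\|=1$ define
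\begin{align*}
\kappa(u)&=\sup\Big\{\frac{\|h\|}{\|u+h\|}:\ h\in X(Q),\ Eh=0\Big\},\\
\eta(u)&=\sup\big\{\|g\|-\|f\|:\ \|f\|\le1,\ |f-g|\le|u|,\
E(|g|^2-|f|^2)\le0\big\},
\end{align*}
where $f,g\in X(Q)$. The last expectation makes sense because
$\big||g|^2-|f|^2\big|\le|u|(|f|+|g|)$. Since $\|u+h\|\ge\|E(u+h)\|=1$, we
have $1\le\kappa(u)\le2$, and clearly $0\le\eta(u)\le1$. Extend both functions
to all $u\ne0$ by normalizing $u$, and set
\[
\kappa_X=\inf_{u\ne0}\kappa(u),\qquad \eta_X=\inf_{u\ne0}\eta(u).
\]
Small $\eta(u)$ means that, under changes dominated by $|u|$, the norm
responds almost only to the $L_2$-norms of the vertical sections.

\begin{theorem}\label{main}
Let $X$ be a separable r.i.\ space on $[0,1]$.
\begin{itemize}
\item[(a)] If $Z\subset X$ is rich, $T:Z\to X$ is narrow, $\|x\|=1$ and
$Tx\ne0$, then $\|I+T\|\ge1+(\eta(Tx)/7)^4\|Tx\|$. In particular
\[
\|I+T\|\ge1+(\eta_X/7)^4\|T\|.
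\]
\item[(b)] The infimum of $\|P\|$ over all projections $P$ of a subspace
$Z\subset X$ onto a rich subspace $Y\subsetneq Z$ equals $\kappa_X$. It does
not change if $Z$ is required to have finite codimension in $X$ and $Y$ to be
a hyperplane of $Z$. In particular $k_X\ge\kappa_X$.
\item[(c)] $(\eta_X/7)^4\le\kappa_X-1\le\eta_X$.
\end{itemize}
Consequently the following are equivalent: $\eta_X>0$; the norms of the
projections in {\rm(b)} are bounded away from $1$; there is $c>0$ with
$\|I+T\|\ge1+c\|T\|$ for all narrow operators on all rich subspaces.
\end{theorem}

\begin{theorem}\label{which}
Let $X$ be a separable r.i.\ space on $[0,1]$.
\begin{itemize}
\item[(a)] If $X\ne L_2$, then $\eta(u)>0$ for all $u\ne0$. Hence
$\|I+T\|>1$ for all narrow $T\ne0$.
\item[(b)] If $2\notin[p_X,q_X]$, then $\eta_X>0$.
\item[(c)] If the norm of $X$ is equivalent to $(\int_0^1(f^*)^pw)^{1/p}$,
where $w$ is a positive integrable weight and $1\le p<\infty$, $p\ne2$, then
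$\eta_X>0$.
\item[(d)] For each $\de\in(0,1]$ there is an r.i.\ norm with
$\|f\|\le\tn{f}\le(1+\de)\|f\|$ and
$\eta_{(X,\tn{\cdot})}\ge2^{-22}\de^2$. The equivalent r.i.\ norms with
$\eta>0$ form an open dense set, for uniform convergence on the unit ball.
\item[(e)] Let $X=L_\Phi$ be a separable Orlicz space with the Luxemburg
norm, $\Phi(1)=1$. Then $k_X=1$ if and only if $\eta_X=0$, and this happens
if and only if there are $\la_n\to\infty$ with
\begin{equation}\label{orl}
\Phi(\la_nt)/\Phi(\la_n)\longrightarrow t^2\qquad\text{for all }t>0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{kothe}
For every integer $N\geq 2$ and $\beta>0$ there is $c>0$ with the following
property. Let $X$ be an order continuous K\"othe space in which no $N$
disjoint vectors are $(1+\beta)$-equivalent to the unit vector basis of
$\ell_2^N$. Then $\|I+T\|\ge1+c\|T\|$ for every narrow operator $T$ from a
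rich subspace of $X$ into $X$.
\end{theorem}

The hypothesis of Theorem~\ref{kothe} holds, for instance, if $X$ has an
upper $p$-estimate with $p>2$ or a lower $p$-estimate with $p<2$, with any
constant.

Theorem~\ref{which} is proved in Section~\ref{secwhich}. The other two
theorems rest on the following propositions. We write $E_\cB$ for the
conditional expectation with respect to $\cB$.

\begin{prop}\label{transfer}
Let $X$ be a separable r.i.\ space and $T:Z\to X$ a narrow operator. If
$x\in Z$, $h\in X(Q)$ and $Eh=0$, then
\[
\|x+Tx+h\|\le\|I+T\|\,\|x+h\|.
\]
\end{prop}

\begin{prop}\label{core}
Let $X$ be an order continuous K\"othe space, $\ro$ a narrow seminorm on $X$,
and $\cB\subset\cC$ two $\sigma$-algebras of measurable sets. Let $x,y\in X$
be $\cB$-measurable, $\|x\|\le1$, $y\ne0$, and let $\e>0$. Put
$u=|y|/\|y\|$ and $\sigma=\e\|y\|$, and assume that
\begin{itemize}
\item[(i)] $\|x+y+h\|\le(1+\sigma)\|x+h\|+\sigma+\ro(h)$ for all $h\in X$;
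\item[(ii)] $\ro(h)\le\sigma\|h\|$ for all $\cC$-measurable $h\in X$ with
$E_\cB h=0$.
\end{itemize}
If $f,g\in X$ are $\cC$-measurable, $\|f\|\le1$, $|f-g|\le u$ and
$E_\cB(|g|^2-|f|^2)\le0$, then
\[
\|g\|\le\|f\|+7\e^{1/4}.
\]
\end{prop}

Here $|g|^2-|f|^2$ is the product of the $\cB$-measurable function $u$ and an
integrable function, so its conditional expectation is defined. We derive the
theorems before proving the propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Put $K=\|I+T\|$ and $y=Tx$. Proposition~\ref{transfer}, applied to
$h-Eh$, gives
\[
\|x+y+h\|\le K\|x+h\|+(K+1)\|Eh\|\qquad(h\in X(Q)).
\]
Apply Proposition~\ref{core} in $X(Q)$ with $\ro(h)=(K+1)\|Eh\|$, with $\cB$
generated by the first variable, and with $\cC$ consisting of all measurable
sets. Its hypotheses hold for every $\e>(K-1)/\|y\|$. Hence
$\eta(y)\le7((K-1)/\|y\|)^{1/4}$, as claimed.

(b) Let $P$ be such a projection. The operator $T=P-I$ vanishes on $Y$, so it
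is narrow. For $0\ne x\in\ker P$, Proposition~\ref{transfer} reads
$\|h\|\le\|P\|\|x+h\|$. Thus $\|P\|\ge\kappa(x)\ge\kappa_X$.

For the converse, note that
$\|u'+h\|\ge(1-\|u-u'\|/\|u\|)\|u+h\|$ when $Eh=0$. So $\kappa_X$ is the
infimum of $\kappa(u)$ over simple functions $u\ne0$. Given such a $u$, let
$(B_k)$ be the partition into its level sets, and put
\[
Y=\Big\{h\in X:\int_{B_k}h=0\text{ for all }k\Big\},\qquad Z=[u]\oplus Y.
\]
For $h\in Y$, choose $h_k$ on $[0,1]$ whose distribution is the conditional
distribution of $h$ on $B_k$, and let $h'=\sum\chi_{B_k}\otimes h_k$. Then
$Eh'=0$, and $(u,h')$ has the same joint distribution as $(u,h)$. Therefore
the projection of $Z$ onto $Y$ with kernel $[u]$ has norm at most $\kappa(u)$.

(c) The first inequality follows from (a) and (b), since $\|P-I\|\ge1$. For
the second, let $\|u\|=1$, $Eh=0$ and $m=\|u+h\|\ge1$. The functions
$f=(u+h)/m$ and $g=h/m$ are admissible in the definition of $\eta(u)$, because
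$E(|g|^2-|f|^2)=-|u|^2/m^2$. Hence $\|h\|/m\le1+\eta(u)$.
\end{proof}

\begin{rem}
We have $\kappa(\mathbf 1)=\|I-A\|$, the constant proposed by Semenov. In
$L_p$, Fubini's theorem and the choice $h=u\otimes\phi$ show that
$\kappa(u)=\kappa(\mathbf 1)$ for every $u$. So part (b) contains Franchetti's
theorem. In other spaces the infimum over $u$ is essential. For example, if
$\Phi(t)=t^2\log(e+t)/\log(e+1)$ and $X=L_\Phi$, then Theorem~\ref{which}
gives $k_X=1<\|I-A\|$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{kothe}]
We may assume that $N$ is a power of $2$. Suppose that
$K=\|I+T\|<1+\e\|T\|$; we shall bound $\e$ from below. Choose $x_0$ in the
domain of $T$ with $\|x_0\|<1$ and $K<1+\e\|Tx_0\|$. Since $K\geq1$, we have
$Tx_0\ne0$. Take simple functions $x$ and $y\neq0$ so close to $x_0$ and $Tx_0$
that, with $\sigma=\e\|y\|$,
\[
\|x\|\le1,\qquad K\le1+\sigma,\qquad (K+1)\|x-x_0\|+\|y-Tx_0\|\le\sigma .
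\]
By \eqref{basic}, condition (i) of Proposition~\ref{core} holds with
$\ro=(K+1)\ro_T$.

Let $\cB$ be generated by a finite partition $(B_k)$ into sets of positive
measure on which $x$ and $y$ are constant. Divide each $B_k$ into sets
$B_{k1},\dots,B_{kN}$ by Lemma~\ref{split}, and let $\cC$ be generated by
these sets. If $h=\sum a_{ki}\chi_{B_{ki}}$ and $E_\cB h=0$, then
\[
h=\sum a_{ki}(\chi_{B_{ki}}-N^{-1}\chi_{B_k}),\qquad
|a_{ki}|\le N\|h\|_1/\mu(B_k).
\]
Since $X\subset L_1$ continuously, (ii) holds if $\gamma$ in
Lemma~\ref{split} is small enough.

Let $u_i$ be the restriction of $u=|y|/\|y\|$ to $\bigcup_kB_{ki}$. If
$\sum|c_i|^2=1$, then $\sum|c_i|u_i$ and $N^{-1/2}u$ lie between $0$ and $u$,
and their squares have the same conditional expectation on $\cB$.
Proposition~\ref{core}, used in both directions, gives
\[
\Big|\,\Big\|\sum_{i=1}^Nc_i\sqrt N\,u_i\Big\|-1\Big|\le7\sqrt N\,\e^{1/4}.
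\]
The $u_i$ are disjoint, so the hypothesis forces $\e\ge c(N,\beta)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Put $K=\|I+T\|$, $y=Tx$, and fix $\gamma>0$. Let $(J_k)$ be the dyadic
intervals of length $2^{-n}$. For large $n$, the averages $x',y',h'$ of
$x,y,h$ over the squares $J_k\times J_i$ are within $\gamma$ of $x,y,h$. We
have $h'=\sum a_{ki}\chi_{J_k\times J_i}$ with $\sum_ia_{ki}=0$. By
Lemma~\ref{split}, each $J_k$ can be divided into $2^n$ sets $B_{ki}$ of equal
measure so that $\tilde h=\sum a_{ki}\chi_{B_{ki}}$ satisfies
$\ro_T(\tilde h)<\gamma$. The triples $(x',y',\tilde h)$ and $(x',y',h')$ have
the same joint distribution. By \eqref{basic},
\begin{align*}
\|x+y+h\|&\le\|x+y+\tilde h\|+5\gamma\le K\|x+\tilde h\|+(K+6)\gamma\\
&\le K\|x+h\|+(4K+6)\gamma .
\end{align*}
Now let $\gamma\to0$.
\end{proof}

\section{Proof of Proposition~\ref{core}}

We keep the notation and hypotheses of the proposition, and put
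$\de=\e^{1/4}$. Since $\|g\|\le\|f\|+1$, we may assume that $\de\le1/7$. The
following lemma bounds the derivative of the norm in directions which do not
increase the conditional second moment.

\begin{lem}\label{deriv}
Let $F\ge\de|x|$ be $\cC$-measurable with $\|F\|\le2+\de$, and let $G\ge0$ be
in the unit ball of $X^*$ with $\int FG=\|F\|$. If $b$ is real and
$\cC$-measurable, $|b|\le1$ and $E_\cB(bF)\le0$, then
\[
\int buG\,d\mu\le3\de .
\]
\end{lem}

\begin{proof}
We use the convention $0/0=0$. The function
$\zeta=E_\cB(b^+F)/E_\cB(b^-F)$ takes values in $[0,1]$. Replacing $b$ by the
larger function $b^+-\zeta b^-$, we may assume that $E_\cB(bF)=0$.

Write $y=\omega|y|$ with $\omega$ a $\cB$-measurable function of modulus one.
Put $\la=\de^2$ and
\[
a=\tfrac12\omega b+\la x/F .
\]
Since $|\la x/F|\le\de$, we have $|a|\le1$. Also
$aF-\la x=\frac12\omega bF$, so (ii) gives
\begin{equation}\label{small}
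\ro(aF-\la x)\le\tfrac12\sigma\|F\|.
\end{equation}

Let $|\theta|=1$. Apply (i) to $h=(\theta F-\la x)/\la$, multiply by $\la$,
and estimate the left side from below with the functional $\bar\theta G$. We
obtain
\[
\|F\|+\la\re\int\bar\theta yG\le\|\theta F+\la y\|
\le(1+\sigma)\|F\|+\la\sigma+\ro(\theta F-\la x).
\]
By Lemma~\ref{signs} with $\phi=\bar yG$, the inequality between the outer
terms remains true with $a$ in place of $\theta$. Together with \eqref{small}
this yields
\[
\la\re\int\bar ayG\le\sigma\big(\tfrac32\|F\|+\la\big)\le\tfrac72\de^4\|y\|.
\]
On the other hand, the definition of $a$ gives
\[
\re\int\bar ayG\ge\|y\|\Big(\frac12\int buG-\de\Big).
\]
Hence $\int buG\le2\de+7\de^2\le3\de$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
For $0\le\tau\le\pi/2$ let
\[
F_\tau=\big(|f|^2\cos^2\tau+|g|^2\sin^2\tau+\de^2|x|^2\big)^{1/2}.
\]
Then $\de|x|\le F_\tau\le|f|+u+\de|x|$, so $\|F_\tau\|\le2+\de$. For
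$0<\tau<\pi/2$ the pointwise derivative is
\[
\dot F_\tau=(|g|^2-|f|^2)\sin\tau\cos\tau/F_\tau .
\]
The Cauchy--Schwarz inequality gives $(|f|+|g|)\sin\tau\cos\tau\le F_\tau$,
and so $|\dot F_\tau|\le u$. Thus $b=\dot F_\tau/u$ satisfies $|b|\le1$. As
$u$ is $\cB$-measurable, it also satisfies $E_\cB(bF_\tau)\le0$.

The function $\psi(\tau)=\|F_\tau\|$ is Lipschitz. Let $\tau$ be a point of
differentiability, and let $G\ge0$ be a norming functional of $F_\tau$. The
function $\tau'\mapsto\psi(\tau')-\int F_{\tau'}G$ is nonnegative and vanishes
at $\tau$. By dominated convergence and Lemma~\ref{deriv},
\[
\psi'(\tau)=\int\dot F_\tau G=\int buG\le3\de .
\]
Therefore
$\|g\|\le\psi(\pi/2)\le\psi(0)+\frac{3\pi}2\de
\le\|f\|+\de+\frac{3\pi}2\de\le\|f\|+7\de$.
\end{proof}

\section{Proof of Theorem~\ref{which}}\label{secwhich}

\begin{lem}\label{tensor}
Let $\|u\|=1$ and $R>0$. If $f,g\in X(Q)$, $|f|,|g|\le R|u|$ and
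$E|f|^2=E|g|^2$, then $\big|\|f\|-\|g\|\big|\le R\eta(u)$. In particular, if
$v^*\le u^*$ and $\phi\in L_\infty$, then
\begin{equation}\label{ten}
\big|\,\|v\otimes\phi\|-\|v\|\,\|\phi\|_2\big|\le\eta(u)\|\phi\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Apply the definition of $\eta(u)$ to $|f|/R$ and $|g|/R$, in both orders. For
\eqref{ten}, recall that $|u|$ is the composition of $u^*$ with a
measure-preserving map (Ryff's theorem, see \cite[Chapter 2]{BS}). So after
rearranging $v$ we may assume that $|v|\le|u|$. Now take $f=v\otimes\phi$ and
$g=\|\phi\|_2v$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}]
Suppose that $\eta(u)=0$. For every large $N$ there is a set $B$ of measure
$2/N$ on which $|u|$ is bounded away from zero. Partition $Q$ into sets
$Q_1,\dots,Q_N$ of equal measure, with $Q_1=B\times[0,\frac12)$ and
$Q_2=B\times[\frac12,1]$. Let $f=\sum c_i\chi_{Q_i}$, and obtain $g$ by
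replacing $(c_1,c_2)$ with $((|c_1|^2+|c_2|^2)^{1/2},0)$. Small multiples of
$(f,g)$ and $(g,f)$ are admissible in the definition of $\eta(u)$, so
$\|f\|=\|g\|$. As the norm is symmetric in the $c_i$, repetition gives
$\|f\|=\|\chi_{Q_1}\|(\sum|c_i|^2)^{1/2}$. Since $\|\mathbf 1\|=1$, this is
$\|f\|_2$. By density $X=L_2$. The second assertion follows from
Theorem~\ref{main}(a).
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $\|u\|=1$ and $0<\tau<1$. The functions $D_\tau u$ and
$u\otimes\chi_{[0,\tau]}$ are equimeasurable, and
$\|D_{1/\tau}\|^{-1}\le\|D_\tau u\|\le\|D_\tau\|$. By \eqref{ten},
\[
\eta_X\ge\max\big\{\sqrt\tau-\|D_\tau\|,\ \|D_{1/\tau}\|^{-1}-\sqrt\tau\big\}.
\]
For small $\tau$, the first term is positive if $q_X<2$ and the second is
positive if $p_X>2$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Put $W(t)=\int_0^tw$. The constants implied by $\asymp$ below depend only on
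$X$, $w$ and $p$. We have
\begin{equation}\label{layer}
\|f\|^p\asymp\int_0^\infty W(\mu\{|f|>\xi\})\,d(\xi^p).
\end{equation}
Applied to indicators, this also shows that $W(a+b)\asymp W(a)+W(b)$.

Suppose that $\eta_X=0$ and fix $n\geq1$. Let $\phi$ take the values
$1,2,\dots,2^{n-1}$, with $\mu\{\phi\ge2^j\}=4^{-j}$. Then
$\|\phi\|_2^2\asymp n$. Take $\|u\|=1$ with $\eta(u)$ small. Round $|u|$ down
to powers of $2$ and split the result into $n$ parts according to the residue
of the exponent modulo $n$. One part has norm at least $1/(2n)$. If $\eta(u)$
is small enough in terms of $n$, then by \eqref{ten} a multiple $v\neq0$ of this
part, with values in $\{0\}\cup\{2^{nk}:k\in\mathbb Z\}$, satisfies
\[
\|v\otimes\phi\|\asymp\sqrt n\,\|v\|,\qquad
2^j\|D_{4^{-j}}v\|\asymp\|v\|\quad(0\le j<n).
\]
Let $m_k=\mu\{v\ge2^{nk}\}$. For $0\le j<n$ the set
$\{v\otimes\phi\ge2^{nk+j}\}$ has measure $4^{-j}m_k+(1-4^{-j})m_{k+1}$. This
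lies between the maximum and the sum of $4^{-j}m_k$ and $m_{k+1}$. By
\eqref{layer},
\begin{align*}
\|v\otimes\phi\|^p&\asymp\sum_k\sum_{j=0}^{n-1}2^{(nk+j)p}
\big(W(4^{-j}m_k)+W(m_{k+1})\big)\\
&\asymp\sum_{j=0}^{n-1}2^{jp}\|D_{4^{-j}}v\|^p+\|v\|^p\asymp n\|v\|^p .
\end{align*}
Thus $n^{p/2}\asymp n$ for all $n$, which forces $p=2$.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
We add to the norm a term which has a corner at every scale. Let
$t_k=128^{-k}$ and $S_k(f)=\int_0^{t_k}f^*$. Call a sequence $b_k\ge0$,
$k\ge1$, \emph{admissible} if $\|\sum b_k\chi_{(0,t_k]}\|_{X^*}\le1$, and put
\[
\nu(f)=\sup\Big\{\sum_{k\geq1} b_kS_k(f):(b_k)\text{ admissible}\Big\},\qquad
\tn{f}=\|f\|+\de\nu(f).
\]
Each $S_k$ is an r.i.\ norm and $\nu(f)\le\|f\|$. So $\tn{\cdot}$ is an r.i.\
norm with the stated bounds.

Let $\tn{u}=1$, and let $\eta$ denote $\eta(u)$ for the new norm. We may assume
that $\eta\le2^{-14}$. Put $a_k=u^*(t_{k-1})$, where $u^*(1)=0$, and
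\[
v=\sum_{k\ge1}a_k\chi_{(t_k,t_{k-1}]},\qquad
f=D_{1/64}v=\sum_{k\ge1}a_k\chi_{(2t_{k+1},2t_k]} .
\]
Then $f\le v\le u^*\le D_{128}v$, so $\tn{v}\ge2^{-7}$. By \eqref{ten},
$2\|f\|\ge\tn{f}\ge\frac18\tn{v}-\eta\ge\frac{15}{128}\tn{v}$. Consequently
\begin{equation}\label{sizes}
\|v\|\le18\|f\|,\qquad\|f\|\ge2^{-12}.
\end{equation}

Next, $\nu(f)\ge\frac12\|f\|$. Indeed, take a nonnegative non-increasing
norming functional of $f$ for the original norm. Average it over the
intervals $(2t_{k+1},2t_k]$, $k\geq1$, and replace it by zero on $(2t_1,1]$.
The result still norms $f$ and has the form $\sum b_k\chi_{(0,2t_k]}$ with
$b_k\ge0$. The sequence $(b_k)$ is admissible, and
$S_k(f)\ge\frac12\int_0^{2t_k}f$.

Let $\tau=\de/20$, $r=\chi_{[0,1/2)}-\chi_{[1/2,1]}$ and
$g=f\otimes(1+\tau r)$. The set
\[
\big((0,t_k/2]\times[0,1]\big)\cup\big((t_k/2,3t_k/2]\times[0,\tfrac12)\big)
\]
has measure $t_k$. Integrating $g$ over it gives
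$S_k(g)\ge S_k(f)+\frac\tau2a_kt_k$. Moreover
\[
S_k(f)\le\int_0^{2t_{k+1}}f+a_kt_k=\tfrac1{64}S_k(v)+a_kt_k .
\]
Thus $S_k(g)\ge(1+\frac\tau2)S_k(f)-\frac\tau{128}S_k(v)$. Summing against
admissible sequences and using \eqref{sizes}, we get
\[
\nu(g)\ge\nu(f)+\frac\tau2\Big(\frac12-\frac{18}{64}\Big)\|f\|
\ge\nu(f)+\frac\tau{10}\|f\|.
\]
Also $\|g\|\ge\|Eg\|=\|f\|$. Comparing with \eqref{ten},
\[
\tn{f}+\frac{\de\tau}{10}\|f\|\le\tn{g}\le\sqrt{1+\tau^2}\,\tn{f}+2\eta
\le\tn{f}+\tau^2\|f\|+2\eta .
\]
Hence $\eta\ge\de^2\|f\|/800\ge2^{-22}\de^2$.

This proves density. Openness follows from Theorem~\ref{main}(c), since
passing to a $(1+\de)$-equivalent norm changes $\kappa_X$ by a factor of at
most $1+\de$.
\end{proof}

\begin{proof}[Proof of {\rm(e)}]
By Theorem~\ref{main}, $k_X=1$ implies $\eta_X=0$.

Suppose that $\eta_X=0$. Separability means that $\Phi$ satisfies the
$\Delta_2$-condition at infinity. The convex functional $M(f)=\int\Phi(|f|)$
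is therefore bounded, hence Lipschitz, on bounded sets, and it equals $1$ on
the unit sphere. Choose $u_n\ge0$ with $\|u_n\|=1$ and $\eta(u_n)\to0$, and fix
$a>1$. For a measurable set $B$ let
\[
g=a(u_n\chi_B)\otimes\chi_{[0,a^{-2}]}+u_n\chi_{[0,1]\setminus B}.
\]
Lemma~\ref{tensor} gives $|\|g\|-1|\le a\eta(u_n)$. Thus
$M(g)-1=\int_B(a^{-2}\Phi(au_n)-\Phi(u_n))$ tends to zero uniformly in $B$.
It follows that
\[
\int\Big|\frac{\Phi(au_n)}{\Phi(u_n)}-a^2\Big|\,d\mu_n\to0,
\qquad\text{where }d\mu_n=\Phi(u_n)\,d\mu .
\]
Each $\mu_n$ is a probability measure, and
$\mu_n\{u_n<\frac12\}\le\Phi(\frac12)\le\frac12$. Among the values of the
$u_n$ we can therefore choose $\la_n'\ge\frac12$ such that
$\Phi(a\la'_n)/\Phi(\la'_n)\to a^2$ for all rational $a\ge1$. For each positive
integer $m$, the sequence $(m\la_n')_n$ satisfies \eqref{orl} for rational
$t\ge1/m$. A diagonal choice and the monotonicity of $\Phi$ give \eqref{orl}
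with $\la_n\to\infty$.

Finally, assume \eqref{orl}. The functions
$\Phi_n(t)=\Phi(\la_nt)/\Phi(\la_n)$ are monotone, so they converge to $t^2$
uniformly on bounded intervals. Put $\tau_n=1/\Phi(\la_n)$ and consider the
hyperplane projections
\[
P_nf=f-\Big(\frac1{\tau_n}\int_0^{\tau_n}f\Big)\chi_{[0,\tau_n]} .
\]
Let $M(f)\le1$, $g(t)=f(\tau_nt)/\la_n$ and $m=\int_0^1g$. Then
$\int_0^1\Phi_n(|g|)=\int_0^{\tau_n}\Phi(|f|)\le1$, so $|m|\le1$ by Jensen's
inequality. Fix $R\ge1$, and put $B=\{|g|\le R\}$ and $m'=\int_Bg$. By
convexity $|m-m'|\le R/\Phi_n(R)\le2/R$ for large $n$. Expanding the square,
\[
\int_B|g-m|^2\le\int_B|g|^2+|m-m'|^2\le\int_B|g|^2+4R^{-2}.
\]
Outside $B$ we have $|g-m|\le(1+R^{-1})|g|$. So for all large $n$,
independently of $f$,
\[
\int_0^1\Phi_n\Big(\frac{|g-m|}{1+R^{-1}}\Big)\le\int_0^1\Phi_n(|g|)+5R^{-2}.
\]
Hence $M(P_nf/(1+R^{-1}))\le1+5R^{-2}$ and
$\|P_n\|\le(1+R^{-1})(1+5R^{-2})$. Since $R$ is arbitrary, $k_X=1$.
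\end{proof}

\section{Remarks about operators which are not narrow}

In this section $X$ is a separable r.i.\ space and $c_X=(\eta_X/7)^4$. An
operator $T$ on $X$ \emph{factors the identity} if $UTV=I$ for some operators
$U,V$ on $X$. An operator which fixes no copy of $X$ does not factor the
identity. Such an operator need not be narrow: in $L_p$, $p>2$, compose the
inclusion into $L_2$ with an isomorphic embedding of $L_2$ into $L_p$.

\begin{theorem}\label{factor}
If $T:X\to X$ does not factor the identity, then $\|I+T\|\ge1+c_X\|T\|$. If
in addition $T\ne0$ and $X\ne L_2$, then $\|I+T\|>1$.
\end{theorem}

Let $J,L$ denote dyadic intervals and $h_J$ the Haar function with
$|h_J|=\chi_J$. Let $E_n$ be the conditional expectation on the dyadic
intervals of length $2^{-n}$. For an operator $T$ on $X$ put
\[
d_J=\frac1{\mu(J)}\int h_JTh_J,\qquad
\alpha_j=\sum_{\mu(J)=2^{-j}}d_J\chi_J,
\]
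\[
\Delta(T)=\sup_L\limsup_{j\to\infty}\frac1{\mu(L)}\Big|\int_L\alpha_j\Big| .
\]
Since $\|h_J\|_X\|h_J\|_{X^*}=\mu(J)$, each $d_J$ belongs to the numerical
range of $T$. So $\|\alpha_j\|_\infty$ and $\Delta(T)$ are at most the
numerical radius $v(T)$.

\begin{lem}\label{average}
For every $T$ and $m$ we have $\|I+E_mTE_m\|\le\|I+T\|+2\Delta(T)$.
\end{lem}

\begin{proof}
Fix $n>m$. Consider the permutations of the dyadic intervals of length
$2^{-n}$ which preserve every $L$ of length $2^{-m}$. They form a group of
isometries $U$ of $E_nX$. Let $S$ be the average of the operators
$U^{-1}E_nTU$, so that $\|I+S\|\le\|I+T\|$.

We have $E_nX=E_mX\oplus\bigoplus_LV_L$, where $V_L$ consists of the mean zero
functions supported in $L$. The group acts trivially on $E_mX$, and the $V_L$
are nontrivial, absolutely irreducible and pairwise inequivalent. Thus
$S=E_mT$ on $E_mX$, and by Schur's lemma $S$ is a scalar $\beta_L$ on $V_L$.
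Computing the trace in the Haar basis of $V_L$ gives
\[
\beta_L=\sum_{j=m}^{n-1}\frac{2^{j-m}}{2^{n-m}-1}\cdot
\frac1{\mu(L)}\int_L\alpha_j ,
\]
so $\limsup_n|\beta_L|\le\Delta(T)$. For $f\in E_nX$,
\[
\|Sf-E_mTE_mf\|=\Big\|\sum_L\beta_L\chi_L(f-E_mf)\Big\|
\le2\max_L|\beta_L|\,\|f\|.
\]
Let $n\to\infty$ and use the density of the dyadic step functions.
\end{proof}

The next lemma uses the Enflo--Maurey reduction to a multiplier and random
blocks of the Haar system. See Lechner and Speckhofer \cite{LS} for these
methods, their history and closely related statements. We prove the form that
we need.

\begin{lem}\label{diag}
If $\Delta(T)>0$, then $T$ factors the identity.
\end{lem}

\begin{proof}
Choose $L$ and a subsequence along which $\alpha_j\to\alpha$ weak$^*$ in
$L_\infty$, with $\beta=\mu(L)^{-1}\int_L\alpha\ne0$. Put $T'f=Tf-\alpha f$.

Let $B$ be a finite union of dyadic intervals. For large $j$ let
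$r=\sum\pm h_J$, with independent random signs, where $J$ runs over the
intervals of length $2^{-j}$ in $B$. The mean of $\int rTr$ is
$\int_B\alpha_j$, and its variance is at most
\[
2\sum_{J,J'}\Big|\int h_JTh_{J'}\Big|^2
=2\,\mathbb E\sum_{J'}\Big|\int rTh_{J'}\Big|^2
\le2\|T\|^2\|\chi_{[0,2^{-j}]}\|.
\]
Here we used $\sum_{J'}|\int rTh_{J'}|\le\|T\|$ and
$|\int rTh_{J'}|\le\|T\|\|h_{J'}\|$. The bound tends to zero by order
continuity. So there is a sequence of such signs $r$ on $B$ with
$\int rT'r\to0$. It is weak$^*$ null in $L_\infty$, hence weakly null in $X$.

Let $B_1=L$, and let $\e_k>0$. By the preceding paragraph we can choose
successively mean zero signs $r_k$ on $B_k$, with $B_{2k}=\{r_k=1\}$ and
$B_{2k+1}=\{r_k=-1\}$, so that
\[
\Big|\int r_k\alpha\Big|,\ \Big|\int r_kT'r_l\Big|,\
\Big|\int r_lT'r_k\Big|<\e_k\qquad(l\le k).
\]
Let $Y$ be the closed span of the $r_k$, and $\cG$ the $\sigma$-algebra
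generated by the $B_k$. The operator
\[
Rf=\sum_k\frac{\int fr_k}{\mu(B_k)}\,r_k
=\chi_L\Big(E_\cG f-\frac1{\mu(L)}\int_Lf\Big)
\]
is a projection onto $Y$ of norm at most $2$. On $L$ we have
$|E_\cG\alpha-\beta|\le\sum\e_k/\mu(B_k)$, and $R(\alpha f)=R(fE_\cG\alpha)$
for $f\in Y$. Therefore
\[
\|RT|_Y-\beta I\|\le\sum_{k,l}\frac{\e_{\max(k,l)}}{\mu(B_k)\mu(B_l)}
+2\sum_k\frac{\e_k}{\mu(B_k)} .
\]
The measures $\mu(B_k)$ are known in advance, so we can choose the $\e_k$ to
make this less than $|\beta|$. Then $RT$ is invertible on $Y$.

The $r_k$ have the joint distribution of the Haar functions supported in $L$.
So $Y$ is isometric to the space of mean zero functions in $X$ supported in
$L$. In that space, the functions which are odd about the midpoint of $L$ form
a complemented copy of $X$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
The operators $E_mTE_m$ have finite rank and converge strongly to $T$. By
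Theorem~\ref{main}(a) and Lemma~\ref{average}, every operator $T$ on $X$
satisfies
\begin{equation}\label{all}
\|I+T\|\ge1+c_X\|T\|-2\Delta(T).
\end{equation}
Under the hypothesis of the theorem, $\Delta(T)=0$ by Lemma~\ref{diag}. If
$T\ne0$ and $X\ne L_2$, choose $m$ with $E_mTE_m\ne0$. Then
$\|I+T\|\ge\|I+E_mTE_m\|>1$ by Theorem~\ref{which}(a).
\end{proof}

\begin{cor}
Let $P\ne I$ be a projection on $X$. Assume either that $\|P\|<1+c_X$, or that
$\|P\|\le1$ and $X\ne L_2$. Then $\ker P$ contains a complemented copy of $X$.
If moreover $1<p_X\le q_X<\infty$, then $\ker P$ is isomorphic to $X$.
\end{cor}

\begin{proof}
The operator $T=P-I$ has norm at least $1$, so by Theorem~\ref{factor} there
are $U,V$ with $UTV=I$. Then $TV$ embeds $X$ into $\ker P$, and $TVU$ is a
projection onto its range. When the Boyd indices are nontrivial, a
complemented subspace of $X$ which contains a complemented copy of $X$ is
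isomorphic to $X$. This is \cite[Proposition 2.d.5]{LT}, whose proof by the
decomposition method applies to both scalar fields.
\end{proof}

\begin{cor}
Every operator $T$ on $X$ satisfies $v(T)\ge c_X\|T\|/3$. In particular, a real
separable r.i.\ space with $2\notin[p_X,q_X]$ has positive numerical index.
\end{cor}

\begin{proof}
As $\tau\downarrow0$ we have $\|I+\tau T\|\le1+\tau v(T)+o(\tau)$; see
\cite{BD}. Apply \eqref{all} to $\tau T$, use $\Delta(\tau T)\le\tau v(T)$,
and let $\tau\to0$. The second assertion follows from
Theorem~\ref{which}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators},
Academic Press, Boston, 1988.

\bibitem{BL} Y.~Benyamini and P.~K.~Lin, \emph{An operator on $L^p$ without
best compact approximation}, Israel J. Math. 51 (1985), 298--304.

\bibitem{BD} F.~F.~Bonsall and J.~Duncan, \emph{Numerical ranges of operators
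on normed spaces and of elements of normed algebras}, Cambridge University
Press, 1971.

\bibitem{F} C.~Franchetti, \emph{Lower bounds for the norms of projections
with small kernels}, Bull. Austral. Math. Soc. 45 (1992), 507--511.

\bibitem{FS} C.~Franchetti and E.~M.~Semenov, \emph{A Hilbert space
characterization among function spaces}, Anal. Math. 21 (1995), 85--93.

\bibitem{KMMW} V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and D.~Werner,
\emph{Lushness, numerical index 1 and the Daugavet property in rearrangement
invariant spaces}, Canad. J. Math. 65 (2013), 331--348.

\bibitem{KP} V.~M.~Kadets and M.~M.~Popov, \emph{The Daugavet property for
narrow operators in rich subspaces of the spaces $C[0,1]$ and $L_1[0,1]$},
St.~Petersburg Math. J. 8 (1997), 571--584.

\bibitem{KR} N.~J.~Kalton and B.~Randrianantoanina, \emph{Surjective
isometries of rearrangement-invariant spaces}, Quart. J. Math. Oxford 45
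(1994), 301--327.

\bibitem{LS} R.~Lechner and T.~Speckhofer, \emph{Factorization in Haar system
Hardy spaces}, arXiv:2310.10572.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces
II. Function spaces}, Springer, Berlin, 1979.

\bibitem{MMP} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, \emph{On the
numerical index of real $L_p(\mu)$-spaces}, Israel J. Math. 184 (2011),
183--192.

\bibitem{O} T.~Oikhberg, \emph{The Daugavet property of $C^*$-algebras and
non-commutative $L_p$-spaces}, Positivity 6 (2002), 59--73.

\bibitem{PP} A.~M.~Plichko and M.~M.~Popov, \emph{Symmetric function spaces on
atomless probability spaces}, Dissertationes Math. 306 (1990), 1--85.

\bibitem{P} M.~M.~Popov, \emph{On norms of projectors in $L_p(\mu)$ with
``small'' kernels}, Funktsional. Anal. i Prilozhen. 21 (1987), 84--85.

\bibitem{PR} M.~M.~Popov and B.~Randrianantoanina, \emph{A pseudo-Daugavet
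property for narrow projections in Lorentz spaces}, Illinois J. Math. 46
(2002), 1313--1338.

\bibitem{PRbook} M.~Popov and B.~Randrianantoanina, \emph{Narrow operators on
function spaces and vector lattices}, de Gruyter Studies in Mathematics 45,
Berlin, 2013.

\bibitem{R} B.~Randrianantoanina, \emph{Contractive projections in nonatomic
function spaces}, Proc. Amer. Math. Soc. 123 (1995), 1747--1750.

\bibitem{SS} E.~Shargorodsky and T.~Sharia, \emph{An estimate for narrow
operators on $L^p([0,1])$}, arXiv:2008.06927.

\end{thebibliography}

\end{document}
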